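\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bfc}{\boldsymbol{c}}
\newcommand{\Ds}{D^{\ast}_{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Exact bounds for perturbed Halton--Kronecker sequences]{Exact general bounds and a Khintchine-type law for the star discrepancy of perturbed Halton--Kronecker sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
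Hofer and Puchhammer bounded the star discrepancy of perturbed Halton--Kronecker sequences with a badly approximable parameter by $N\Ds\ll N^{a(n)+\eps}$. We show that the best possible bound is $N^{a(n)}(\log N)^{-b(n)}$ with an explicit $b(n)>0$, and we determine the best possible bound for every finite Diophantine type. In the metric setting we prove that their two exponents have a common value $\tau$, and that for non-decreasing $\psi$ the bound $N\Ds\ll N^{\tau}\psi(\log N)$ holds almost everywhere if and only if $\sum 1/\psi(k)$ converges. We also give a metric lower bound for all large $N$. The metric results hold for arbitrary periodic perturbations.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The subject of this paper is the hybrid sequence $z_k=(x_k,\{k\alpha\})$, $k\geq0$, whose first component is obtained from the Halton sequence in base $2$ by altering the leading digit. Fix a \emph{perturbing sequence} $\bfc=(c_0,c_1,\ldots)$ in $\{0,1\}$ with $c_0=1$ and period $n$. If $k$ has the binary expansion $k_0+2k_1+4k_2+\cdots$, put
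\[
 s_{\bfc}(k)=\sum_{i\geq0}c_ik_i,\qquad
 x_k=\frac{s_{\bfc}(k)\bmod 2}{2}+\frac{k_1}{2^2}+\frac{k_2}{2^3}+\cdots.
\]
Hofer and Puchhammer \cite{HP} studied these \emph{perturbed Halton--Kronecker sequences} for
\begin{equation}\label{eqn:c}
 \bfc=(\underbrace{10\ldots0}_{n}\underbrace{10\ldots0}_{n}\ldots),
\end{equation}
and in this case we write $z_k(n)$ for $z_k$. The \emph{star discrepancy} $\Ds(z_k)$ is given by
\[
 N\Ds(z_k)=\sup_{0<x,y\leq1}\big|\#\{0\leq k<N: z_k\in[0,x)\times[0,y)\}-Nxy\big|.
\]

Throughout, $q=2^n$, $e(x)=e^{2\pi ix}$, $\bT=\mathbb{R}/\bZ$, and $\|x\|$ is the distance from $x$ to $\bZ$. The symbols $\ll$, $\gg$, $\asymp$ have their usual meaning; unlike in \cite{HP}, $\gg$ does not mean ``infinitely often''. Implied constants may depend on $n$ and $\bfc$, and also on $\alpha$ and $\sigma$ when \eqref{eqn:type} below is assumed.

The first main result of \cite{HP} is the bound $N\Ds(z_k(n))\ll_\eps N^{a(n)+\eps}$ for $\alpha$ with bounded continued fraction coefficients, where
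\[
 a(n)=\log_q\Big(\cot\frac{\pi}{2q+2}\Big).
\]
It is accompanied by an example which exceeds $N^{a(n)-\eps}$ infinitely often. We find the exact worst case, which is smaller than $N^{a(n)}$ by a power of $\log N$. Define $b(n)$ by
\begin{equation}\label{eqn:b}
 2^{-b(n)}=\prod_{k=1}^{\infty}\frac{\tan\frac{\pi}{2q+2}}{\tan\frac{(1-2(-q)^{-k})\pi}{2q+2}}.
\end{equation}
Lemma~\ref{lem:kappa} shows that $b(n)>0$. Numerically, $b(1)\approx0.73$, $b(2)\approx0.48$ and $b(3)\approx0.29$.

\begin{theorem}\label{thm:upper}
Let $n\in\bN$, $\sigma\geq1$ and $\beta=b(n)/\log_2(1+\sigma)$. If
\begin{equation}\label{eqn:type}
 \inf_{k\in\bN}k^{\sigma}\|k\alpha\|>0,
\end{equation}
then for all $N\geq2$
\[
 N\Ds(z_k(n))\ll N^{a(n)}(\log N)^{-\beta}+N^{\sigma/(\sigma+1)}.
\]
In particular, if $\alpha$ has bounded continued fraction coefficients, then
\[
 N\Ds(z_k(n))\ll N^{a(n)}(\log N)^{-b(n)}.
\]
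\end{theorem}

For every $n$ and every $\sigma$ this is optimal up to the implied constant.

\begin{theorem}\label{thm:lower}
Let $n,\sigma,\beta$ be as above. Put $p_1=2$, and let $p_{k+1}$ be the least integer which exceeds $(1+\sigma)p_k$ and differs from $p_k$ in parity. Then
\begin{equation}\label{eqn:alpha}
 \alpha=\frac{q/2+\xi}{q+1},\qquad \xi=\sum_{k\geq1}q^{-p_k},
\end{equation}
satisfies \eqref{eqn:type}. We have $N\Ds(z_k(n))\gg N^{a(n)}(\log N)^{-\beta}$ for all $N=q^L$, $L\in\bN$, and $N\Ds(z_k(n))\gg N^{\sigma/(\sigma+1)}$ for infinitely many of these $N$.
\end{theorem}

\begin{remark}
It is noted in \cite[Remark~4.1]{HP} that $N^\eps$ can be replaced by some power of $\log N$, and the bound $N^{a(n)+\eps}+N^{\sigma/(\sigma+1)+\eps}$ is stated there for numbers of finite type. The second term does not come from the perturbation: for $\sigma=1$, Drmota, Hofer and Larcher \cite{DHL} showed that $N^{1/2}$ already occurs for the unperturbed Halton--Kronecker sequence.
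\end{remark}

For almost all $\alpha$, Hofer and Puchhammer proved that $N\Ds(z_k(n))$ is eventually below $N^{1+\log_q\lambda_2(n)+\eps}$ and infinitely often above $N^{1+\log_q\lambda_1(n)-\eps}$, with certain constants $\lambda_1(n)\leq\lambda_2(n)$. They left open whether these agree for $n\geq2$. To state our metric result, let $\sg(k)=(-1)^{s_{\bfc}(k)}$ and
\[
 S_N(x)=\sum_{k=0}^{N-1}\sg(k)e(kx),\qquad F_L=S_{q^L}.
\]
By Lemma~\ref{lem:eigen} there is $\Lambda>1$ with $\int_0^1|F_L|\asymp\Lambda^L$. We put $\tau=\log_q\Lambda$. In the case \eqref{eqn:c} that lemma also gives $\lambda_1(n)=\lambda_2(n)=\Lambda/q$.

\begin{theorem}\label{thm:metric}
Let $\bfc$ be any periodic perturbing sequence with $c_0=1$, and let $\psi:(0,\infty)\to[1,\infty)$ be non-decreasing.
\begin{enumerate}
\item[(i)] If $\sum_{k\geq1}1/\psi(k)<\infty$, then for almost all $\alpha$ and all sufficiently large $N$
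\begin{equation}\label{eqn:metric}
 \frac{N^{\tau}}{\sqrt{\psi(\log N)}}\leq N\Ds(z_k)\leq N^{\tau}\psi(\log N).
\end{equation}
\item[(ii)] If $\sum_{k\geq1}1/\psi(k)=\infty$, then for almost all $\alpha$
\[
 \limsup_{N\to\infty}\frac{N\Ds(z_k)}{N^{\tau}\psi(\log N)}=\infty.
\]
\end{enumerate}
\end{theorem}

Thus $N\Ds\ll_{\alpha,\eps}N^\tau\log N(\log\log N)^{1+\eps}$ holds almost everywhere for $\eps>0$ and fails almost everywhere for $\eps=0$. This is the counterpart of Khintchine's theorem for the pure Kronecker sequence \cite{Kh}. We do not claim that the left inequality in \eqref{eqn:metric} is optimal.

\begin{remark}
Let $(m_k)$ be the increasing sequence of non-negative integers with $\sg(m_k)=1$. Theorem~\ref{thm:metric} and the case $\sigma=1$ of Theorems~\ref{thm:upper} and~\ref{thm:lower} also hold for the one-dimensional sequence $(\{m_k\alpha\})$; see Remark~\ref{rem:evil}. For $n=1$ this is the evil Kronecker sequence, where $\tau=0.403\ldots$. Aistleitner, Hofer and Larcher \cite{AHL} determined its general and metric order up to factors $N^{\pm\eps}$.
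\end{remark}

The metric lower bounds in \cite{AHL,AL,HP} rest on a second moment argument. It uses general estimates for GCD sums, which lose more than any power of $\log N$. We also use second moments, but the following property of the normalised products $\rho_L=|F_L|/\Lambda^L$ allows us to lose only a constant. The essential point is the uniformity in $u$ and $v$.

\begin{proposition}\label{prop:affinity}
There is $\theta>0$ such that, uniformly for odd $u,v\in\bN$ and $L'\geq L\geq0$,
\[
 \int_0^1\sqrt{\rho_L(u\alpha)\rho_{L'}(v\alpha)}\,d\alpha\ll
 \begin{cases} e^{-\theta(L'-L)}&\text{always},\\ e^{-\theta L}&\text{if }u\neq v.\end{cases}
\]
\end{proposition}

Section~\ref{sec:general} reduces the discrepancy to the sums $S_N$ and contains two arithmetic lemmas. Section~\ref{sec:products} treats the products $|F_L|$, first pointwise and then metrically. The theorems are proved in Section~\ref{sec:proofs}.

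\section{General discrepancy bounds and auxiliary results}\label{sec:general}

Put $g=|F_1|$. For $0\leq r<q^L$ we have $\sg(q^Lm+r)=\sg(m)\sg(r)$. Hence $|F_L|$ is the lacunary trigonometric product
\begin{equation}\label{eqn:product}
 |F_L(x)|=\prod_{j=0}^{L-1}g(q^jx),\qquad g(x)=\prod_{i=0}^{n-1}\big|1+(-1)^{c_i}e(2^ix)\big|.
\end{equation}
Splitting the range of summation according to the base $q$ digits of $N$ gives
\begin{equation}\label{eqn:digits}
 |S_N(x)-F_L(x)S_M(q^Lx)|\leq q\sum_{r<L}|F_r(x)|,\qquad M=\lfloor N/q^L\rfloor.
\end{equation}
The next two propositions are variants of the reductions in \cite[Section~2]{HP}.

\begin{proposition}\label{prop:upper}
Let $q^L\leq N<q^{L+1}$ with $L\in\bN$, and let $H_1,\ldots,H_L\in\bN$. Then
\begin{multline*}
 N\Ds(z_k)\ll L+\sum_{\ell=1}^{L}\bigg(\frac{q^{L-\ell}}{H_\ell}+\sum_{1\leq h<H_\ell}\frac{\min\{q^L,\|hq^\ell\alpha\|^{-1}\}}{h}\bigg)\\
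 +\sum_{\ell=1}^{L}\sum_{r=0}^{L-\ell}\sum_{1\leq h<H_\ell}\frac{|F_r(hq^\ell\alpha)|}{h}.
\end{multline*}
\end{proposition}

\begin{proof}
Let $J$ be a $q$-adic interval of length $q^{-\ell}$. The condition $x_k\in J$ prescribes $\sg(k)$ and $k_1,\ldots,k_{n\ell-1}$. So for each $m\geq0$ it holds for exactly one $k$ with $\lfloor k/q^\ell\rfloor=m$, namely
\[
 k=q^\ell m+r_J+(1\pm\sg(m))/2,
\]
where $r_J$ and the sign depend only on $J$. For this $k$,
\[
 e(hk\alpha)=(A_1+A_2\sg(m))\,e(hq^\ell m\alpha)
\]
with $A_1,A_2$ independent of $m$ and of modulus at most $1$. Apply the Erd\H{o}s--Tur\'an inequality to the points $\{k\alpha\}$ belonging to $m<M=\lfloor N/q^\ell\rfloor$. It shows that the counting error of any box $J\times[0,y)$ is
\[
 \ll 1+\frac{M}{H_\ell}+\sum_{1\leq h<H_\ell}\frac{\min\{M,\|hq^\ell\alpha\|^{-1}\}+|S_M(hq^\ell\alpha)|}{h}.
\]
By \eqref{eqn:digits}, $|S_M|\leq q\sum_{r\leq L-\ell}|F_r|$. Finally, $[0,x)$ is a disjoint union of at most $q$ intervals $J$ for each $\ell\leq L$ and a subset of one more $q$-adic interval of length $q^{-L}$. The latter contributes $O(1)$.
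\end{proof}

\begin{proposition}\label{prop:lower}
Let $\Delta_N(y)$ be the sum of $\sg(k)$ over all $0\leq k<N$ with $\{k\alpha\}<y$. Then
\[
 \bigg(\sum_{h\geq1}\frac{|S_N(h\alpha)|^2}{h^2}\bigg)^{1/2}\leq2+2\pi\sup_y|\Delta_N(y)|\ll N\Ds(z_k).
\]
\end{proposition}

\begin{proof}
We have $2\pi ih\int_0^1\Delta_N(y)e(hy)\,dy=S_N(0)-S_N(h\alpha)$ and $|S_N(0)|\leq1$, so the first inequality follows from Bessel's inequality. The number $\Delta_N(y)$ is twice the count of points in $[0,\frac12)\times[0,y)$ minus the count in $[0,1)\times[0,y)$. Hence $|\Delta_N|\leq3N\Ds$. Also $N\Ds\geq1$, because $z_0=(0,0)$.
\end{proof}

\begin{remark}\label{rem:evil}
For $N=2M$ we have $MD_M^*(\{m_k\alpha\})\leq N\Ds(z_k)$ and
\[
 \sup|\Delta_N|\leq2MD_M^*(\{m_k\alpha\})+N\Ds(\{k\alpha\}).
\]
The last term is $O_{\alpha,\eps}(N^\eps)$ both for badly approximable $\alpha$ and for almost all $\alpha$. Our lower bounds involving $a(n)$ or $\tau$ are all obtained from Proposition~\ref{prop:lower}, so they carry over to $(\{m_k\alpha\})$, as do the upper bounds.
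\end{remark}

Write $h[y]$ for the largest divisor of $h$ with no prime factor above $y$. The following standard estimate is an instance of Rankin's trick.

\begin{lemma}\label{lem:rankin}
For $K,V,Y\geq1$ and $y\geq e^{2K}$,
\[
 \#\{h\leq Y:h[y]>V\}\ll_K Y\exp(-K\log V/\log y).
\]
\end{lemma}

\begin{proof}
Let $s=K/\log y\leq1/2$. Then $h[y]^s=\sum_{d\mid h}\phi(d)$, where $\phi$ is multiplicative, $\phi(p^i)=p^{is}-p^{(i-1)s}$ for $p\leq y$, and $\phi(p^i)=0$ for $p>y$. Therefore
\[
 \sum_{h\leq Y}h[y]^s\leq Y\prod_{p\leq y}\Big(1+\frac{p^s-1}{p-p^s}\Big)\ll_K Y,
\]
since $p^s-1\leq e^K\log p/\log y$ and $\sum_{p\leq y}p^{-1}\log p\ll\log y$. Divide by $V^s$.
\end{proof}

\begin{lemma}\label{lem:type}
The number $\alpha$ in \eqref{eqn:alpha} satisfies \eqref{eqn:type}.
\end{lemma}

\begin{proof}
We argue as Shallit \cite{Sh} and Bugeaud \cite{Bu} do for similar series. The folding lemma (see \cite{PS}) states that if $P/Q=[0;a_1,\ldots,a_m]$ is in lowest terms, $m$ is even and $a_m\geq2$, then for every integer $t\geq2$
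\[
 \frac PQ+\frac1{tQ^2}=[0;a_1,\ldots,a_m,t-1,1,a_m-1,a_{m-1},\ldots,a_1].
\]
The $k$th partial sum $\xi_k$ of $\xi$ has exact denominator $Q_k=q^{p_k}$. The integers $t_k=Q_{k+1}/Q_k^2$ satisfy $q\leq t_k\leq q^2Q_k^{\sigma-1}$. Direct calculation gives $\xi_2=[0;q^2-1,1,t_1-1,q^2]$. By induction, for $k\geq2$ the expansion of $\xi_{k+1}$ extends that of $\xi_k$ by coefficients at most $\max\{q^2,t_1,\ldots,t_k\}\ll Q_k^{\sigma-1}$. Thus a convergent of $\xi$ with denominator $Q$ is followed by a coefficient $O(Q^{\sigma-1})$, and so $\|k\xi\|\gg k^{-\sigma}$. It remains to note that $\|k\xi\|\leq(q+1)\|k\alpha\|$.
\end{proof}

\section{General and metric estimates for the lacunary trigonometric products}\label{sec:products}

Until the end of Proposition~\ref{prop:extremal} we assume \eqref{eqn:c}, so that
\[
 g(x)=\frac{|\sin\pi qx|}{|\cos\pi x|}.
\]
Put $\gamma=q^{a(n)}$ and $y_*=q/(2q+2)$, and define on $[0,\frac12]$ the maps
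\[
 Ay=\frac12-\frac yq,\qquad By=\frac12-\frac{1-y}q.
\]
Then $Ay_*=y_*$ and $g(y_*)=\tan\pi y_*=\gamma$. By convexity of the tangent on $[0,\pi/6]$ we have $\gamma\geq(q+1)/\sqrt3>\sqrt q$, that is, $a(n)>1/2$.

Call an irrational $x$ \emph{regular} if $\|x\|\geq\frac12-\frac1{2q}$. Since $q$ is even, $q(\frac12-\|x\|)\equiv\pm\|qx\|\pmod 1$. Hence $\|x\|=A\|qx\|$ if $x$ is regular, and $\|x\|\leq B\|qx\|$ otherwise.

The bound $|F_L|\ll\gamma^L$ is due to Gel'fond \cite{Ge} for $n=1$ and is proved in \cite{HP} for all $n$; see Fan, Schmeling and Shen \cite{FSS} for a more general result. We need to know exactly how much is lost at a point which is not regular. For this we correct $g$ by a coboundary, following the method of Bousch \cite{Bo} that is also used in \cite{FSS}.

\begin{lemma}\label{lem:kappa}
There are a function $\kappa$ on the irrationals and a strictly increasing $C^1$ function $\omega:(0,\frac12)\to(0,1)$ with $\omega(y_*)=2^{-b(n)}$ such that, uniformly in $L$ and $x$,
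\[
 |F_L(x)|\asymp\gamma^L\prod_{j=0}^{L-1}\kappa(q^jx).
\]
If $x$ is regular, then $\kappa(x)=1$. Otherwise $0<\kappa(x)\leq\omega(\|qx\|)$, with equality if $\|x\|=B\|qx\|$.
\end{lemma}

\begin{proof}
The function $g(Ay)=\sin(\pi y)/\sin(\pi y/q)$ is smooth and positive on $[0,\frac12]$, and $|A^ky-y_*|\leq q^{-k}$. So $W(y)=\prod_{k\geq1}(g(A^ky)/\gamma)$ is continuous and positive there. The product formula holds, by telescoping, with
\[
 \kappa(x)=\frac{g(x)W(\|x\|)}{\gamma W(\|qx\|)}.
\]
For $0<y<\frac12$ put
\[
 U(y)=\frac{W(y)}{\cos\pi y}=\frac1{\cos\pi y_*}\prod_{k\geq0}\frac{\tan\pi A^ky}{\gamma}.
\]
The second expression comes from $g(A^ky)=\sin(\pi A^{k-1}y)/\cos(\pi A^ky)$. If $y=\|qx\|$, then $g(x)W(\|x\|)=\sin(\pi y)U(\|x\|)$ and $\gamma W(y)=g(Ay)W(Ay)=\sin(\pi y)U(Ay)$. Hence $\kappa(x)=U(\|x\|)/U(Ay)$. Now
\[
 \frac{U'(y)}{U(y)}=\sum_{k\geq0}(-1)^k\frac{2\pi}{q^k\sin2\pi A^ky}.
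\]
Since $q\sin2\pi Az=q\sin(2\pi z/q)>\sin2\pi z>0$ for $0<z<\frac12$, the terms of this alternating series decrease strictly in modulus. Thus $U'>0$.

As $B$ increases, $A$ decreases and $By<Ay$, the function $\omega(y)=U(By)/U(Ay)$ is strictly increasing and smaller than $1$, and the assertions on $\kappa$ follow. Finally, $A^{k-1}By_*=y_*+(-q)^{-k}/(q+1)$, which shows that $\omega(y_*)$ is the product in \eqref{eqn:b}.
\end{proof}

\begin{proposition}\label{prop:pointwise}
If $\alpha$ satisfies \eqref{eqn:type}, then for all $h\in\bN$ and $L\geq0$
\[
 |F_L(h\alpha)|\ll\gamma^L\Big(\frac{\log2h}{L+1}\Big)^{\beta}.
\]
\end{proposition}

\begin{proof}
Let $y_j=\|q^jh\alpha\|$. Call $j\geq0$ \emph{marked} if $y_j$ is not regular and $y_{j+1}\leq\frac12-\frac1{4q^2}$. If $y_j$ is not regular and $j$ is unmarked, then $y_{j+2}<\frac1{4q}$ and $y_{j+3}<\frac14$, so $j+2$ is marked. Consequently, if $j+1,\ldots,j+d$ are unmarked, then $y_{j+1},\ldots,y_{j+d-2}$ are regular, and
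\begin{equation}\label{eqn:close}
 |y_{j+1}-y_*|\leq q^{2-d}.
\end{equation}
As $(q+1)y_*\in\bZ$, this gives $\|(q+1)q^{j+1}h\alpha\|\ll q^{-d}$. So $d\leq\sigma(j+\log_qh)+O(1)$ by \eqref{eqn:type}.

Let $j_1<j_2<\cdots$ be the marked indices, $j_0=-1$, and $J_i=j_i+\log_qh+C$ with a large constant $C$. We have shown that $J_{i+1}\leq(1+\sigma)J_i$ for $i\geq0$. We claim that for $i\geq1$
\begin{equation}\label{eqn:cost}
 \kappa(q^{j_i}h\alpha)\leq(J_i/J_{i+1})^{\beta}\big(1+O(q^{-\sqrt{J_i}})\big).
\end{equation}
If $J_{i+1}-J_i\leq\sqrt{J_i}$, this holds for large $C$, because the left side is at most $\omega(\frac12-\frac1{4q^2})<1$. Otherwise \eqref{eqn:close} bounds the left side by $\omega(y_*)+O(q^{-\sqrt{J_i}})$, and $\omega(y_*)=(1+\sigma)^{-\beta}\leq(J_i/J_{i+1})^\beta$.

Choose $K\geq0$ with $j_K<L\leq j_{K+1}$ and multiply \eqref{eqn:cost} over $1\leq i\leq K$. Since $\kappa\leq1$, Lemma~\ref{lem:kappa} yields $|F_L(h\alpha)|\ll\gamma^L(J_1/J_{K+1})^\beta$. Here $J_1\ll\log2h$ and $J_{K+1}\geq L+1$.
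\end{proof}

\begin{proposition}\label{prop:extremal}
For $\alpha$ as in \eqref{eqn:alpha} and $L\in\bN$ we have $|F_L(\alpha)|\asymp\gamma^LL^{-\beta}$.
\end{proposition}

\begin{proof}
Put $p_0=0$ and
\[
 \alpha_k=y_*+\frac1{q+1}\sum_{l=1}^kq^{-p_l},\qquad\eta_k=\sum_{l>k}q^{p_k-p_l}.
\]
Then $0<\eta_k\leq\frac14$ for $k\geq1$, and $\sum\eta_k<\infty$. Modulo $1$ we have $qy_*\equiv-y_*$ and $y_*+\frac1{q+1}\equiv-y_*$. Since $p_k+k$ is odd for $k\geq1$, induction on $k$ gives $q^j\alpha_k\equiv(-1)^{j+k}y_*$ for $j\geq p_k$. Hence, for $1\leq i\leq p_k-p_{k-1}$,
\[
 \|q^{p_k-i}\alpha\|=\frac12-\frac{\frac12-(-q)^{-i}(1+\eta_k)}{q+1}.
\]
For $i\geq2$ the numerator lies between $0$ and $\frac12+\frac1{2q}$, so the point is regular. For $i=1$ the right side equals $B(y_*-\frac{\eta_k}{q+1})$. Lemma~\ref{lem:kappa} gives
\[
 |F_L(\alpha)|\asymp\gamma^L\prod_{k\geq1,\ p_k\leq L}\omega\Big(y_*-\frac{\eta_k}{q+1}\Big)\asymp\gamma^L2^{-b(n)\#\{k\geq1:\,p_k\leq L\}}.
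\]
The claim follows from $p_k\asymp(1+\sigma)^k$.
\end{proof}

We turn to metric estimates and again allow any $\bfc$ of period $n$ with $c_0=1$. Integrals, as well as $\bP$, $\bE$ and $\Var$, refer to Lebesgue measure on $\bT$. The operator $P\phi(x)=q^{-1}\sum_{qz=x}\phi(z)$ satisfies
\begin{equation}\label{eqn:dual}
 \int\phi(x)\tilde\phi(q^jx)\,dx=\int(P^j\phi)\,\tilde\phi.
\end{equation}
By \eqref{eqn:product}, $g$ is even, and for some $C>0$ and $\nu\in\bN$
\begin{equation}\label{eqn:zeros}
 g(x)=0\ \Longrightarrow\ qx\in\bZ,\qquad\quad g(x)\sim C|x|^\nu\quad(x\to0).
\end{equation}
It follows that $F_m$ has no zero on the compact set $E_m=\{z:g(q^{m-1}z)\geq1\}$. Moreover $P(g^2)=q$, so every $x\in\bT$ is of the form $qx'$ with $g(x')\geq1$. Therefore
\begin{equation}\label{eqn:dense}
 \{z\in E_m:q^mz=x\}\text{ meets every closed arc of length }q^{1-m}.
\end{equation}

The next lemma is a Perron--Frobenius theorem of a familiar kind (compare \cite{FL}). For $n=1$ the asymptotics of $\int|F_L|$ are due to Fouvry and Mauduit \cite{FM}. We include a proof because $g$ has zeros.

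\begin{lemma}\label{lem:eigen}
Let $\Phi_L=P^L|F_L|$. There are $\Lambda>1$ and an even, continuous, positive function $\Phi$ with $P(g\Phi)=\Lambda\Phi$. Uniformly on $\bT$ we have $\Phi_L\asymp\int|F_L|\asymp\Lambda^L$ and $\Phi_{L+1}/\Phi_L\to\Lambda$.
\end{lemma}

\begin{proof}
Let $I_L=\int|F_L|=\int\Phi_L$. For a trigonometric polynomial $T$ of degree at most $q^L$, Bernstein's inequality gives
\[
 P^L|T|\leq\|T\|_1+q^{-L}\|T'\|_1\leq(1+2\pi)\|T\|_1.
\]
Taking $T=F_L$ and $T=F_L'$, we see that $\Phi_L$ and its Lipschitz constant are $O(I_L)$. So $\Phi_L\geq I_L/2$ on an arc of length $\gg1$. For a fixed large $m$, \eqref{eqn:dense} now gives
\[
 \Phi_{L+m}=P^m(|F_m|\Phi_L)\gg I_L\gg I_{L+m}.
\]
Each $\Phi_L$ is positive by \eqref{eqn:dense}, so $\Phi_L\asymp I_L$ for all $L$. Then $I_{L+L'}=\int\Phi_L|F_{L'}|\asymp I_LI_{L'}$, and Fekete's lemma yields $I_L\asymp\Lambda^L$ for some $\Lambda>0$.

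The equality $g(x)=q$ forces $x\equiv\frac12$ and thus $g(qx)=0$. Hence $\|F_2\|_\infty<q^2$. From $q^{2L}=\|F_{2L}\|_2^2\leq\|F_2\|_\infty^LI_{2L}$ we get $\Lambda>1$.

By the Arzel\`a--Ascoli theorem, the Ces\`aro means of $\Lambda^{-L}\Phi_L$ have a uniform limit point $\Phi$, and it has the stated properties. Put
\begin{equation}\label{eqn:G}
 G(x)=\frac{g(x)\Phi(x)}{\Lambda\Phi(qx)},\qquad G_L(x)=\prod_{j=0}^{L-1}G(q^jx),
\end{equation}
so that $P^LG_L=1$. The equicontinuous functions $\phi_L=\Phi_L/(\Lambda^L\Phi)$ satisfy $\phi_{L+m}=P^m(G_m\phi_L)$. Their maxima therefore decrease to some $\mu>0$. Any uniform limit point $\phi$ has $\max\phi=\max P^m(G_m\phi)=\mu$ for all $m$. By \eqref{eqn:dense}, $\phi=\mu$ on a dense set. So $\phi_L\to\mu$ uniformly, which proves the last assertion.
\end{proof}

In \cite{HP}, $q\lambda_1(n)$ and $q\lambda_2(n)$ are the limits of the minimum and the maximum of $\Phi_{L+1}/\Phi_L$. Both are thus equal to $\Lambda$.

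We keep the notation \eqref{eqn:G}. Note that $G_L\asymp\rho_L$, and that $G$ is even and also satisfies \eqref{eqn:zeros}, with another constant $C$.

\begin{lemma}\label{lem:rigid}
There are $m\in\bN$ and $\delta>0$ with the following property. If $u\equiv v\pmod4$ are odd integers and $\|q^m(x-y)\|\geq q^{-2}$, then
\[
 q^{-m}\sum_{i\bmod q^m}\sqrt{G_m(x+ui/q^m)\,G_m(y+vi/q^m)}\leq e^{-\delta}.
\]
\end{lemma}

\begin{proof}
Both factors under the root have mean $1$ over $i$. So the left side is at most $1$, with equality only if the factors agree for every $i$. It is continuous in $(x,y)$ and depends only on $u,v$ modulo $q^m$. By compactness it suffices to rule out equality for large $m$.

Suppose that equality holds. For $0\leq j\leq m$ consider the points
\[
 X_j=q^{m-j}x+ui/q^j,\qquad Y_j=q^{m-j}y+vi/q^j
\]
of $\bT$. They depend only on $i$ modulo $q^j$, and $qX_j=X_{j-1}$, $qY_j=Y_{j-1}$. As $i$ runs through a class modulo $q^{j-1}$, the point $X_j$ runs through all preimages of $X_{j-1}$, and likewise for $Y_j$. Averaging $G_m(X_m)=G_m(Y_m)$ over a class modulo $q^j$ therefore gives $G_j(X_j)=G_j(Y_j)$ for all $i$ and $j$.

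We now choose $i$ step by step. First arrange that $G(X_1)>0$, so that $X_1\neq0$. Adding $q^3/4$ to $i$ preserves $X_1$ and shifts $X_3+Y_3$ by $(u+v)/4\equiv\frac12$. Together with the hypothesis on $X_0-Y_0$, this lets us assume
\begin{equation}\label{eqn:apart}
 \|X_3+Y_3\|\geq1/4,\qquad\|X_3-Y_3\|\geq q^{-5}.
\end{equation}
Let $\tilde x\in[-\frac12,\frac12]$ represent $X_3$, and choose the remaining digits of $i$ so that $X_j=\tilde xq^{3-j}$ for $3\leq j\leq m$. By \eqref{eqn:zeros} all $G(X_j)$, $j\geq1$, are positive. Hence
\[
 0<G(Y_j)=G(X_j)\ll q^{-j}\qquad(1\leq j\leq m).
\]
If $G(Y_{j+1})$ is small, then $Y_j=qY_{j+1}$ is close to $0$, again by \eqref{eqn:zeros}. So there is $j_0\geq3$, depending only on $G$, such that $\|Y_j\|<\frac1{2q}$ for $j_0\leq j<m$. In this range the representative of $Y_j$ nearest to $0$ is divided by $q$ at each step. Thus $Y_j=\tilde yq^{3-j}$ for a real $\tilde y$ with $|\tilde y|\leq q^{j_0}$, and $\tilde y$ represents $Y_3$.

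Now $G(\tilde xq^{4-m})=G(\tilde yq^{4-m})$, and the asymptotic formula in \eqref{eqn:zeros} gives $|\tilde y|=(1+o(1))|\tilde x|$ as $m\to\infty$, uniformly in $u,v,x,y$. This contradicts \eqref{eqn:apart}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:affinity}]
Put $K_L(\alpha)=\sqrt{G_L(u\alpha)G_L(v\alpha)}$. Since $u,v$ are odd, $P^LK_L\leq1$ by the Cauchy--Schwarz inequality. We first show that, for some $\theta>0$,
\begin{equation}\label{eqn:K}
 \int K_L\ll e^{-2\theta L}\qquad(u\neq v).
\end{equation}
As $G$ is even, we may change the sign of $v$ and assume $u\equiv v\pmod4$. Let $\iota$ be the indicator function of $\{\alpha:\|(u-v)\alpha\|\geq q^{-2}\}$. Lemma~\ref{lem:rigid} says that $P^mK_m\leq e^{-\delta\iota}$.

For $0\leq s<m$ let $N_s(\alpha)$ be the sum of $\iota(q^j\alpha)$ over $j=s+m,s+2m,\ldots$ with $j\leq L$. Use \eqref{eqn:dual} to integrate out the first $s$ factors of $K_L$, and then $m$ factors at a time. This gives $\int K_Le^{\delta N_s}\leq1$. The function $N_*(\alpha)=\sum_{j<L}\iota(q^j\alpha)$ is at most $m+\sum_sN_s$, so H\"older's inequality yields $\int K_Le^{\delta N_*/m}\leq e^\delta$. Hence, for any $\eta>0$, the set $\{N_*>\eta L\}$ contributes $O(e^{-\delta\eta L/m})$ to $\int K_L$.

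If $\iota(q^j\alpha)=0$, then the base $q$ digits of $\{(u-v)\alpha\}$ in positions $j+1$ and $j+2$ agree. Since $\{(u-v)\alpha\}$ is uniformly distributed,
\[
 \bP(N_*\leq\eta L)\leq q^{-L}\sum_{i\leq\eta L}\binom Liq^i\leq q^{-L}\Lambda^{L/2}
\]
for a sufficiently small fixed $\eta$. As $K_L\ll(q/\Lambda)^L$, this set contributes $O(\Lambda^{-L/2})$. This proves \eqref{eqn:K}.

Taking $u=1$ and letting $v\to\infty$ in \eqref{eqn:K}, we get $(\int\sqrt{G_L})^2\ll e^{-2\theta L}$. By \eqref{eqn:dual}, the integral in the proposition is
\[
 \ll\int(P^LK_L)(\alpha)\sqrt{G_{L'-L}(v\alpha)}\,d\alpha.
\]
Because $P^LK_L\leq1$, the last integral is at most $\int\sqrt{G_{L'-L}}$ and, by the Cauchy--Schwarz inequality, at most $(\int K_L)^{1/2}$. Both assertions follow.
\end{proof}

We can now prove the variance bound. Each dilation factor $h$ is split into a small smooth part and a part with only large prime factors, a device going back to Erd\H{o}s \cite{Er}. Proposition~\ref{prop:affinity} deals with the first part, and counting divisors deals with the second.

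\begin{proposition}\label{prop:variance}
Let $R$ be a sufficiently large integer, $t\geq R^{-2}$, and $I\subset[R,2R]$ a non-empty set of integers. For each odd $h\in[1,q^{2R}]$ let $\zeta_h$ be a function on $\bT$ with Lipschitz constant at most $q^{6R}/t$ and
\[
 0\leq\zeta_h\leq\sum_{L\in I}\min\Big\{1,\frac{\rho_L}{ht}\Big\}.
\]
Then $Z(\alpha)=\sum_h\zeta_h(h\alpha)$ satisfies $\Var Z\ll|I|/t$.
\end{proposition}

\begin{proof}
The Lipschitz constant of $Z$ is at most $q^{10R}/t$. So the frequencies $|k|>q^{11R}$ contribute at most $q^{-2R}t^{-2}\leq1/t$ to $\Var Z=\sum_{k\neq0}|\widehat Z(k)|^2$.

Fix $K\geq1$ with $e^{K\theta/2}\geq4q^{11}$, and put $V=e^{\theta R/2}$ and $w_0=\lfloor R/(2K)\rfloor$. For $1\leq w\leq w_0$ let $\cH_w$ consist of the odd $h\leq q^{2R}$ for which $w$ is the least positive integer with $h[e^{R/w}]\leq V$. Let $\cH_{w_0+1}$ consist of the remaining ones. Lemma~\ref{lem:rankin} with $y=e^{R/(w-1)}$ (or the trivial bound if $w=1$) gives, for all $Y$,
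\begin{equation}\label{eqn:density}
 \#(\cH_w\cap[1,Y])\leq d_wY,\qquad d_w=Ce^{-K\theta w/2}\gg e^{-\theta R/4},
\end{equation}
with a constant $C$. Factor each $h\in\cH_w$ as $h=au$, where $u=h[e^{R/w}]$ if $w\leq w_0$ and $u=1$ if $w=w_0+1$. Then $u\leq V$, and $Z=\sum_wZ_w$ with
\[
 Z_w(\alpha)=\sum_a\Psi_{w,a}(a\alpha),\qquad\Psi_{w,a}(x)=\sum_u\zeta_{au}(ux),
\]
where $(a,u)$ runs over these factorisations of the elements of $\cH_w$.

An integer $k$ with $0<|k|\leq q^{11R}$ is divisible by $O(q^{11w})$ of the numbers $a$. For $w\leq w_0$ this holds because $k$ has at most $11w\log q$ prime factors above $e^{R/w}$, counted with multiplicity. For $w=w_0+1$ it follows from the divisor bound, by which $k$ has $O(e^{R/(2K)})=O(e^w)$ divisors. Since $\widehat Z_w(k)=\sum_{a\mid k}\widehat\Psi_{w,a}(k/a)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eqn:rough}
 \sum_{0<|k|\leq q^{11R}}|\widehat Z_w(k)|^2\ll q^{11w}\sum_a\|\Psi_{w,a}\|_2^2.
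\end{equation}

Expand the squares on the right. By \eqref{eqn:density} the $i$th element of $\cH_w$ is at least $i/d_w$, so $\sum_{h\in\cH_w}\min\{1,Y/h\}^2\leq2d_wY$ for all $Y\geq0$. Using the Cauchy--Schwarz inequality in $h$ and then Proposition~\ref{prop:affinity}, we bound the diagonal terms by
\[
 \sum_{h\in\cH_w}\int\zeta_h^2\leq\frac{2d_w}t\sum_{L,L'\in I}\int\sqrt{\rho_L\rho_{L'}}\ll\frac{d_w|I|}t.
\]
Since $\min\{1,s\}\leq\sqrt s$, the other terms add up to at most
\[
 \sum_{a\leq q^{2R}}\ \sum_{\substack{u,v\leq V\text{ odd}\\u\neq v}}\ \sum_{L,L'\in I}\int\frac{\sqrt{\rho_L(ux)\rho_{L'}(vx)}}{ta\sqrt{uv}}\,dx\ll\frac{RV|I|^2e^{-\theta R}}t\ll\frac{d_w|I|}t.
\]
So \eqref{eqn:rough} is $O(4^{-w}|I|/t)$. The triangle inequality in $\ell^2$ completes the proof.
\end{proof}

The Lipschitz constant of $\rho_L$ is $O(q^{2L})$, so the Lipschitz hypothesis holds in all our applications. The matching bound for the mean uses the cut-off
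\[
 \chi(s)=\min\{1,\max\{0,s-1\}\}\leq\min\{1,s\}\qquad(s\geq0).
\]

\begin{lemma}\label{lem:mean}
Let $\cH(R)$ be the set of odd integers in $[e^{\theta R},q^{2R}]$, and fix $\mu>0$. Suppose that $R$ is sufficiently large, $R\leq L\leq2R$ and $R^{-2}\leq t\leq R^2$. If $0\leq\phi\leq\rho_L$ and $\int\phi\geq\mu$, then
\[
 \sum_{h\in\cH(R)}\int\chi\Big(\frac{\phi}{ht}\Big)\geq\frac\mu{16t}.
\]
\end{lemma}

\begin{proof}
Let $T=12te^{\theta R}$. We have $\phi/(2t)\leq R^2(q/\Lambda)^{2R}\leq q^{2R}$. So at a point where $\phi\geq T$, at least $\phi/(8t)$ elements $h\in\cH(R)$ satisfy $\phi/(ht)\geq2$. By Proposition~\ref{prop:affinity}, the integral of $\phi$ over $\{\phi<T\}$ is at most
\[
 \sqrt T\int\sqrt{\rho_L}\ll Re^{-\theta R/2},
\]
which is below $\mu/2$ for large $R$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
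Let $q^L\leq N<q^{L+1}$ with $L\geq1$, and put $Q=q^{L/(\sigma+1)}$ and $T_\ell=Q/q^\ell$. We apply Proposition~\ref{prop:upper} with $H_\ell=\lceil T_\ell^{1+1/\sigma}\rceil\leq q^L$.

Consider the first sum over $\ell$. If $T_\ell\leq1$, then $H_\ell=1$, and these $\ell$ contribute $O(q^L/Q)=O(Q^\sigma)$. By \eqref{eqn:type} the points $hq^\ell\alpha$, $0\leq h\leq H$, have mutual distances $\gg(Hq^\ell)^{-\sigma}$ in $\bT$. Hence $\sum_{1\leq h\leq H}\|hq^\ell\alpha\|^{-1}\ll(Hq^\ell)^\sigma\log2H$. Summing dyadically, we see that an $\ell$ with $T_\ell>1$ contributes
\[
 \ll\frac{q^{L-\ell}}{H_\ell}+q^{\ell\sigma}H_\ell^{\sigma-1}\log^2(2H_\ell)\ll Q^\sigma T_\ell^{-1/\sigma}\log^2(2T_\ell).
\]
So the first sum is $O(Q^\sigma)=O(N^{\sigma/(\sigma+1)})$.

In the second sum fix $\ell$ and $r$, and split the range of $h$ into the blocks $q^i\leq h<q^{i+1}$, $0\leq i<L$. Put
\[
 m_i=\max\{0,\lfloor i/(\sigma+1)\rfloor-\ell\},\qquad m=\min\{r,m_i\}.
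\]
Expanding the square and summing geometric series gives
\[
 \sum_{0\leq h<q^{i+1}}|F_m(hq^\ell\alpha)|^2\ll q^m\Big(q^i+\sum_{0<k<q^m}\|kq^\ell\alpha\|^{-1}\Big)\ll q^{m+i},
\]
because the sum over $k$ is empty or is $\ll q^{(\sigma+1)(m+\ell)}\leq q^i$. Hence the sum of $|F_m(hq^\ell\alpha)|/h$ over the block is $O(q^{m/2})$. The blocks with $m=r$ thus contribute $O(Lq^{r/2})$ in total.

For the other blocks write $F_r(x)=F_m(x)F_{r-m}(q^mx)$ and apply Proposition~\ref{prop:pointwise} to the second factor. Such a block contributes
\[
 \ll q^{m_i/2}\gamma^{r-m_i}\Big(\frac{i+\ell}{r-m_i+1}\Big)^\beta\leq\frac{\gamma^r}{(r+1)^\beta}(i+\ell)^{2\beta}\Big(\frac{\sqrt q}\gamma\Big)^{m_i}.
\]
As $\gamma>\sqrt q$, the second sum is altogether
\[
 \ll\sum_{\ell=1}^L\sum_{r=0}^{L-\ell}\Big(\frac{\ell^{2\beta+1}\gamma^r}{(r+1)^\beta}+Lq^{r/2}\Big)\ll\gamma^LL^{-\beta}.
\]
This proves the first assertion. The second is the case $\sigma=1$, since $a(n)>1/2$.
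\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Condition \eqref{eqn:type} is Lemma~\ref{lem:type}, and the first lower bound follows from Propositions~\ref{prop:lower} and~\ref{prop:extremal}.

For the second, let $Q_l=q^{p_l}$ and $N=Q_{l+1}/q^2\asymp Q_l^{1+\sigma}$. An index $k<N$ with $x_k<1/Q_l$ has the form $Q_lm+k_0$ with $m<N/Q_l$ and $k_0\in\{0,1\}$. With $\eta_l\leq2Q_l/Q_{l+1}$ as in the proof of Proposition~\ref{prop:extremal},
\[
 (q+1)k\alpha\equiv m\eta_l+k_0\xi\pmod1,\qquad0\leq m\eta_l+k_0\xi\leq\tfrac12+\tfrac5{16}<\tfrac78.
\]
So the box $[0,1/Q_l)\times[\frac7{8(q+1)},\frac1{q+1})$ contains none of $z_0,\ldots,z_{N-1}$. Hence $N\Ds\gg N/Q_l\asymp N^{\sigma/(\sigma+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Put $\psi_L=\psi(L\log q)$. By monotonicity, $\sum1/\psi_L$ and $\sum1/\psi(k)$ converge or diverge together. The implied constants below do not depend on $\alpha$ or $\psi$. They can therefore be removed by applying the results to $\max\{1,\lambda\psi\}$, with a small $\lambda>0$ in (i) and with every $\lambda\in\bN$ in (ii).

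\smallskip
\emph{The upper bound in} (i). Let $T_r(\alpha)$ be the sum of $\rho_r(h\alpha)/h$ over odd $h\leq q^{2r}$, and choose $C$ with $\bE T_r\leq Cr$ for all $r\geq1$. We claim that, for large $r$ and all $t\geq1$,
\begin{equation}\label{eqn:weak}
 \bP(T_r>Cr+t)\ll1/t.
\end{equation}
Apply Proposition~\ref{prop:variance} with $R=r$, $I=\{r\}$ and $\zeta_h=\min\{1,\rho_r/(ht)\}$. We have $T_r=tZ$ outside a set of measure at most $\sum_h\bP(\rho_r>ht)\leq t^{-1}\int\rho_r\ll1/t$. Also $t\,\bE Z\leq Cr$, and $\bP(Z>\bE Z+1)\ll1/t$ by Chebyshev's inequality. This proves \eqref{eqn:weak}.

Now use Proposition~\ref{prop:upper} with $H_\ell=q^L$ for all $\ell$. The first sum there and the terms with $r<L/2$ of the second have total mean $O(L^3\Lambda^{L/2})$. By the Borel--Cantelli lemma they are $o(\Lambda^L)$ almost everywhere. After extracting the power of $2$ from $h$, the remaining terms are at most
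\begin{equation}\label{eqn:main}
 \Lambda^L\sum_{1\leq\ell\leq d\leq L/2}\ \sum_{s\geq0}\frac{T_{L-d}(2^sq^\ell\alpha)}{2^s\Lambda^d}.
\end{equation}
Apply \eqref{eqn:weak} to each term with $t=\psi_L(2^s\Lambda^d)^{1/2}$. The series $\sum_{d,s}d\,(2^s\Lambda^d)^{-1/2}$ converges. So \eqref{eqn:main} is $\ll\Lambda^L(L+\psi_L)$ outside a set of measure $O(1/\psi_L)$. Convergence and monotonicity force $L=o(\psi_L)$. The Borel--Cantelli lemma now gives $N\Ds\ll N^\tau\psi(\log N)$ for almost all $\alpha$ and all large $N$.

\smallskip
\emph{The lower bound in} (i). Let $q^m\leq M<q^{m+1}$. Since $F_m$ is a partial sum of $S_M$, the $L^1$ bound for the Dirichlet kernel gives $\|S_M\|_1\gg\Lambda^m/m$. By \eqref{eqn:dual} and Lemma~\ref{lem:eigen},
\[
 \int|F_L(x)S_M(q^Lx)|\,dx\gg\frac{\Lambda^{L+m}}m,\qquad\sum_{r<L}\int|F_r|\ll\Lambda^L.
\]
We can therefore fix $m$ so large that the functions
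\[
 \phi_{L,M}(x)=\frac1{M\Lambda^L}\max\Big\{0,\ |F_L(x)S_M(q^Lx)|-q\sum_{r<L}|F_r(x)|\Big\}
\]
satisfy $\int\phi_{L,M}\gg1$. They are bounded by $\rho_L$ and have Lipschitz constant $O(q^{2L})$. By \eqref{eqn:digits}, $|S_N|\geq\Lambda^L\phi_{L,M}$ whenever $\lfloor N/q^L\rfloor=M$.

Take $R=L$, $I=\{L\}$, $t=\max\{1/\psi_L,L^{-2}\}$ and
\[
 Z(\alpha)=\sum_{h\in\cH(L)}\chi\Big(\frac{\phi_{L,M}(h\alpha)}{ht}\Big).
\]
Lemma~\ref{lem:mean} and Proposition~\ref{prop:variance} give $\bE Z\gg1/t$ and $\Var Z\ll1/t$. Thus $\bP(Z<\frac12\bE Z)\ll t$, which is summable over $L$ and the finitely many $M$. So for almost all $\alpha$, all large $L$ and all $M$, there are $\gg1/t$ integers $h$ with $\phi_{L,M}(h\alpha)>ht$. Every large $N$ belongs to some pair $(L,M)$, and Proposition~\ref{prop:lower} yields
\[
 N\Ds\gg\Lambda^L\sqrt t\gg N^\tau/\sqrt{\psi(\log N)}.
\]

\smallskip
\emph{Part} (ii). Fix an integer $D\geq2$ with $D\theta\geq20\log q$. By Cauchy condensation, $\sum R/\psi_{2R}$ diverges when $R$ runs over the powers of $D$. It still diverges when we keep only the large $R$ with $\psi_{2R}\leq R^2$, since the omitted terms have a finite sum. For these $R$ put
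\[
 Z_R(\alpha)=\sum_{R\leq L<2R}\ \sum_{h\in\cH(R)}\chi\Big(\frac{\rho_L(h\alpha)}{h\psi_{2R}}\Big).
\]
Lemma~\ref{lem:mean} and Proposition~\ref{prop:variance} give
\[
 \Var Z_R\ll R/\psi_{2R}\ll\bE Z_R.
\]
Let $R'\geq DR$. All non-zero frequencies of $Z_{R'}$ have modulus at least $e^{\theta R'}$, while $Z_R$ has Lipschitz constant at most $q^{10R}$. By Parseval's identity, the modulus of their covariance is at most
\[
 q^{10R}e^{-\theta R'}(\Var Z_{R'})^{1/2}\ll\sqrt{R'}\,e^{-\theta R'/2}.
\]
This is summable over all pairs $R<R'$. Hence $\Sigma_X=\sum_{R\leq X}Z_R$ satisfies $\bE\Sigma_X\to\infty$ and $\Var\Sigma_X\ll1+\bE\Sigma_X$. By Chebyshev's inequality and monotonicity, $\Sigma_X\to\infty$ almost everywhere.

So for almost all $\alpha$ there are infinitely many $R$ with $Z_R(\alpha)>0$. Each gives an $L\in[R,2R)$ and an $h$ with $\rho_L(h\alpha)>h\psi_L$. For $N=q^L$, Proposition~\ref{prop:lower} then shows that $N\Ds\gg\Lambda^L\psi_L=N^\tau\psi(\log N)$.
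\end{proof}

\end{document}
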